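\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Cpf}{$\mathcal{C}^\infty$-pure-and-full}
\newcommand{\Cf}{$\mathcal{C}^\infty$-full}
\newcommand{\Cp}{$\mathcal{C}^\infty$-pure}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\noindent}

\title[Instability of cohomological decomposition]{Instability of cohomological decomposition: simply connected threefolds and generic almost-complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

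\begin{document}

\begin{abstract}
D.~Angella and A.~Tomassini showed, by deforming the Iwasawa manifold, that being \Cpf\ is not a stable condition. We prove that it is neither open nor closed under holomorphic deformations of simply connected manifolds, in every complex dimension $n\geq3$. This range of dimensions is optimal. We also determine exactly when the condition is stable among almost-complex structures: in real dimension at least $6$, this happens if and only if $b_2=0$. Among the structures compatible with a given symplectic form, it happens if and only if $b_2=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be an almost-complex structure on a compact connected $2n$-manifold $M$. Denote by $H^+_J$ and $H^-_J$ the subspaces of $H^2_{dR}(M;\R)$ consisting of the classes with a $J$-invariant, respectively $J$-anti-invariant, representative. Following T.-J.~Li and W.~Zhang \cite{LZ}, one calls $J$ \emph{\Cp} if these subspaces meet trivially, \emph{\Cf} if they span, and \emph{\Cpf} if
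$$H^2_{dR}(M;\R)\;=\;H^+_J\oplus H^-_J\;.$$
The same definitions with currents in place of forms give the notions \emph{pure}, \emph{full} and \emph{pure-and-full}. We refer to these as \emph{the six properties}. They arose from the comparison of the tamed and the compatible symplectic cones. They hold for K\"ahler manifolds and, by a theorem of T.~Dr\u{a}ghici, T.-J.~Li and W.~Zhang \cite{DLZ}, for every $J$ in real dimension $4$.

D.~Angella and A.~Tomassini \cite{AT} proved that none of the six properties is stable under small deformations of a complex structure. A.~Latorre and L.~Ugarte \cite{LU} later found deformations which destroy only one of pureness and fullness, and showed that the decomposition can also be lost in a limit. For the $\partial\bar\partial$-Lemma the latter phenomenon is due to D.~Angella and H.~Kasuya \cite{AK}. In the positive direction, if the Fr\"olicher spectral sequence degenerates at $E_1$, then the failure of the decomposition can only decrease in nearby fibres, see \cite[Theorem 4.8]{SW}.

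The counterexamples just quoted are nilmanifolds or solvmanifolds, so they are aspherical. Our first result shows that the fundamental group is not responsible for the instability.

\medskip
\noindent\textbf{Theorem \ref{thm:complex}.} {\itshape For every $n\geq3$ there are two holomorphic families $\{X_t\}$ and $\{X'_t\}$, over a disc, of simply connected compact complex $n$-folds, all diffeomorphic to each other, such that:
\begin{enumerate}
\item[(i)] $X_0$ has all the six properties, and even a Hodge decomposition in every degree, while $X_t$ has none of the six properties for $t\neq0$;
\item[(ii)] $X'_0$ has none of the six properties, while $X'_t$ has all of them for $t\neq0$.
\end{enumerate}}
\medskip

By \cite{DLZ}, there are no such families for $n\leq2$. Our threefolds are resolved quotients of flat torus bundles over curves of genus two. The central bundles are ramified pull-backs of I.~Nakamura's parallelizable solvmanifold \cite{Nak}. The decomposition is governed by a period map to $\PP^1$. This map has a point of indeterminacy at the central fibre, and therefore takes every value nearby.

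Resolving a finite quotient is a familiar way to kill a fundamental group, see \cite{ASTT,KS} for simply connected non-K\"ahler manifolds with a Hodge decomposition. Flat torus bundles over a curve of genus two also appear in an announcement by W.~Xia \cite[\S1]{Xia}, of a family with $E_1$-degeneration in which the $\partial\bar\partial$-Lemma fails along real arcs.

\medskip
The six properties do not require integrability, and their behaviour along curves of almost-complex structures is studied on examples in \cite{AT,AT2}. An almost-K\"ahler structure which is not \Cf\ is given in \cite{ATZ}. Our second result decides the stability question on every compact manifold. Let $\omega$ be either zero or a symplectic form on $M$. Let $\mathcal J_\omega$ be the space of all almost-complex structures in the first case, and of the $\omega$-compatible ones in the second, with the $\mathcal C^\infty$ topology.

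\medskip
\noindent\textbf{Theorem \ref{thm:classification}.} {\itshape Let $J\in\mathcal J_\omega$, and fix one of the properties \Cpf, \Cf, pure-and-full, pure. It holds on a neighbourhood of $J$ in $\mathcal J_\omega$ if and only if $n\leq2$ or $H^2_{dR}(M;\R)=\R[\omega]$.}
\medskip

For instance, every K\"ahler structure with $n\geq3$ and $b_2\geq2$ is a limit of almost-K\"ahler structures, with the same symplectic form, which are not \Cf. The reason is that, for $n\geq3$, a generic $J\in\mathcal J_\omega$ has $H^+_J=\R[\omega]$ and $H^-_J=0$ (Theorem \ref{thm:generic}). The vanishing of $H^-_J$ is the expected counterpart of the $4$-dimensional theorem of Q.~Tan, H.~Wang, Y.~Zhang and P.~Zhu \cite{TWZZ}, and we claim no novelty for it. What destroys fullness is the collapse of $H^+_J$. Local obstructions to the existence of a compatible symplectic form are known, see \cite{Bry,Lej}. Here we have to exclude closed invariant forms of every rank, and also to control currents. The idea of inverting a generic operator by linear algebra on jets comes from M.~Gromov \cite[\S2.3.8]{Gro}.

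\medskip
Section \ref{sec:prelim} contains the definitions and two lemmas on classes of pure type. Theorem \ref{thm:complex} is proved in Section \ref{sec:complex}, and Theorem \ref{thm:classification} in Section \ref{sec:almost}.

\section{Pure and full structures}\label{sec:prelim}

For a real $2$-form $\alpha$ put $\pi^\pm_J\alpha=\frac12\left(\alpha\pm\alpha(J\cdot,J\cdot)\right)$. Let $\Omega^+_J$ and $\Omega^-_J$ be the images of these projections, that is, the real forms of type $(1,1)$ and of type $(2,0)+(0,2)$. A current of dimension $2$ has bidimension $(1,1)$ if it vanishes on $\Omega^-_J$, and bidimension $(2,0)+(0,2)$ if it vanishes on $\Omega^+_J$. The classes of the closed real currents of these two kinds form subspaces $H_+^J$ and $H_-^J$ of $H_2(M;\R)$.

\begin{defi}[\cite{LZ}]
The structure $J$ is \emph{pure} if $H_+^J\cap H_-^J=0$, \emph{full} if $H_+^J+H_-^J=H_2(M;\R)$, and \emph{pure-and-full} if both conditions hold.
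\end{defi}

\begin{thm}[{\cite[Theorem 2.3]{DLZ}, see also \cite[\S2]{AT}}]\label{thm:dlz}
If $n\leq2$, then every almost-complex structure on $M$ has all the six properties.
\end{thm}

Let now $X$ be a compact complex $n$-fold, and write $H^\bullet(X)$ for its complex de Rham cohomology. A class has \emph{type $(p,q)$} if it contains a closed $(p,q)$-form. Such classes form a subspace $H^{(p,q)}(X)$, and we consider the sum maps
$$\sigma_k\colon\bigoplus_{p+q=k}H^{(p,q)}(X)\longrightarrow H^k(X)\;.$$
We say that $X$ has a \emph{Hodge decomposition in degree $k$} if $\sigma_k$ is bijective. A direct sum decomposition of $H^\bullet(X)$ \emph{respects types} if each $H^{(p,q)}(X)$ is the sum of its intersections with the summands.

Bott--Chern cohomology can be computed with currents, see \cite{Sch}. Hence a closed current of bidegree $(p,q)$ defines a class of type $(p,q)$. In particular push-forward by a holomorphic map preserves types, up to the usual shift of degrees.

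\begin{lem}\label{lem:six}
If $\sigma_2$ and $\sigma_{2n-2}$ are bijective, then $X$ has all the six properties. If neither of them is surjective, and if
$$H^{(2,0)}\cap H^{(1,1)}\neq0\;,\qquad H^{(n,n-2)}\cap H^{(n-1,n-1)}\neq0\;,$$
then $X$ has none of them.
\end{lem}

\begin{proof}
By integrability, the two components of a closed form of type $(2,0)+(0,2)$ are closed. The same holds for a closed current of bidegree $(n,n-2)+(n-2,n)$. So the complexifications of $H^+_J$ and $H^-_J$ are $H^{(1,1)}$ and $H^{(2,0)}+H^{(0,2)}$. Under Poincar\'e duality, those of $H_+^J$ and $H_-^J$ are $H^{(n-1,n-1)}$ and $H^{(n,n-2)}+H^{(n-2,n)}$. Both statements follow.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $\iota$ be a holomorphic involution of a compact complex threefold $Y$ whose fixed locus is a smooth curve $Z$, possibly disconnected. Let $\widetilde Y$ be the blow-up along $Z$. Then $X=\widetilde Y/\iota$ is smooth, and there is a decomposition
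$$H^\bullet(X)\;\simeq\;H^\bullet(Y)^\iota\oplus H^{\bullet-2}(Z)$$
which respects types, type $(p,q)$ on $Z$ being counted as type $(p+1,q+1)$.
\end{lem}

\begin{proof}
The involution acts by $-1$ on the normal bundle of $Z$. So its fixed locus in $\widetilde Y$ is the exceptional divisor $D$, and $X$ is smooth. For the quotient map $f$, the isomorphism $f^*\colon H^\bullet(X)\to H^\bullet(\widetilde Y)^\iota$ has inverse $\frac12f_*$, and both maps preserve types.

Let $b\colon\widetilde Y\to Y$, $j\colon D\to\widetilde Y$ and $\pi\colon D\to Z$ be the natural maps. By the blow-up formula,
$$b^*+j_*\pi^*\colon H^\bullet(Y)\oplus H^{\bullet-2}(Z)\longrightarrow H^\bullet(\widetilde Y)$$
is an $\iota$-equivariant isomorphism, with inverse $(b_*,-\pi_*j^*)$. Again all these maps preserve types. It remains to take $\iota$-invariants.
\end{proof}

\section{Instability for simply connected complex manifolds}\label{sec:complex}

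We attach a threefold to a curve with some discrete data, express its cohomology in terms of the curve, and then deform the curve. Set
$$A=\begin{pmatrix}0&1\\-1&3\end{pmatrix},\qquad R=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \lambda=\frac{3+\sqrt5}{2}\;.$$
Then $RAR=A^{-1}$ and $\det(A-1)=-1$. Both matrices act on the torus $T=\C^2/\Z[\im]^2$. If $w_1,w_2$ are the coordinates of $\C^2$, then $u=w_1-\lambda w_2$ and $v=w_2-\lambda w_1$ satisfy
$$u\circ A=\lambda u\;,\qquad v\circ A=\lambda^{-1}v\;,\qquad u\circ R=v\;.$$

By a \emph{marked curve} we mean a compact Riemann surface $C$ of genus two together with a connected infinite cyclic covering $\widehat C\to C$, a generator $\tau$ of its deck group, and a lift $\iota$ of the hyperelliptic involution such that $\iota^2=1$ and $\iota\tau\iota=\tau^{-1}$. A marking extends to the small deformations of $C$.

For $m\in\Z$, let $\mathcal A_m$ be the complex of the forms $\eta$ on $\widehat C$ with $\tau^*\eta=\lambda^m\eta$. These are the forms on $C$ with values in a flat line bundle $\mathcal L^m$, which is defined over $\R$. For $m\neq0$ we have $H^0(\mathcal A_m)=0$, and $H^2(\mathcal A_m)=0$ by duality. Since $\chi(C)=-2$, the space
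$$V_m\;=\;H^1(\mathcal A_m)$$
has dimension two, and it carries a conjugation. Let $F_m\subseteq V_m$ be the subspace of the classes of holomorphic forms. The classes of closed $(0,1)$-forms then make up $\overline F_m$. A line $F\subset V_m$ is \emph{real} if $F=\overline F$.

Let $\tau$ and $\iota$ act on $\widehat C\times T$ through $(\tau,A)$ and $(\iota,R)$, and put
$$Y\;=\;(\widehat C\times T)/\langle\tau\rangle\;.$$
This is a torus bundle over $C$, and $\iota$ descends to it. On the fibre over each of the six Weierstrass points, $\iota$ acts by a matrix $A^kR$, whose eigenvalues are $1$ and $-1$. So the fixed locus $Z$ is a disjoint union of elliptic curves. We denote by $X(C)$ the smooth threefold given by Lemma \ref{lem:quotient}.

In a holomorphic family of marked curves, the fixed locus is smooth over the base. Hence the threefolds $X(C)$ form a holomorphic family as well.

\begin{prop}\label{prop:threefold}
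For every marked curve $C$, the threefold $X=X(C)$ is simply connected. Moreover:
\begin{enumerate}
\item[(a)] if $F_1$ is a non-real line, then $\sigma_k$ is bijective for all $k\neq3$; if $F_2$ is a non-real line too, then so is $\sigma_3$;
\item[(b)] if $F_1$ is a real line, then neither $\sigma_2$ nor $\sigma_4$ is surjective, $H^{(2,0)}\cap H^{(1,1)}\neq0$ and $H^{(3,1)}\cap H^{(2,2)}\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
The proof has three steps.

\step{1}{$X$ is simply connected.}
We use Armstrong's theorem \cite{Arm}: if a group $G$ acts properly discontinuously on a simply connected manifold, then the fundamental group of the quotient is $G/N$, where $N$ is the normal subgroup generated by the elements having a fixed point.

Let $\widetilde C$ be the universal covering of $C$, and let $\Gamma$ be the group of all lifts to $\widetilde C$ of the identity and of the hyperelliptic involution. As $\widetilde C/\Gamma=\PP^1$, the group $\Gamma$ is generated by elements having a fixed point. It acts on $\C^2$ through its quotient $\langle A,R\rangle$.

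Now $X$ is the quotient by $G=\Z[\im]^2\rtimes\Gamma$ of the blow-up of $\widetilde C\times\C^2$ along the preimage of $Z$, and this blow-up is simply connected. If $\gamma\in\Gamma$ fixes $x\in\widetilde C$, then it fixes $(x,0)$, and hence some point of the blow-up. Therefore $N\supseteq\Gamma$. Taking commutators, we see that $N$ contains $(A-1)\Z[\im]^2=\Z[\im]^2$. Thus $N=G$.

\step{2}{The cohomology of $X$.}
Consider the forms on $Y$ whose lifts to $\widehat C\times T$ are invariant under the translations of $T$. They compute $H^\bullet(Y)$: this is clear over a disc in $C$, and follows in general by Mayer--Vietoris. Averaging over $T$ is a projection onto this subcomplex which commutes with $\de$ and preserves bidegrees. So it induces the identity in cohomology, and each class of type $(p,q)$ has a $T$-invariant representative of that type.

For a monomial $e$ in $\de u,\de v,\de\bar u,\de\bar v$, let $m(e)$ be the number of its factors $\de v,\de\bar v$ minus the number of its factors $\de u,\de\bar u$. The $T$-invariant forms constitute the direct sum of double complexes $\bigoplus_e\mathcal A_{m(e)}\wedge e$. The involution permutes the summands and reverses the sign of $m(e)$.

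The summands with $m(e)=0$ have the cohomology of $C$, with shifted types. Their $\iota$-invariant part has a Hodge decomposition, and so does $H^\bullet(Z)$. The $\iota$-invariant part of the sum of the other summands is isomorphic to the sum of those with $m(e)>0$. By Lemma \ref{lem:quotient}, we obtain a decomposition respecting types,
\begin{equation}\label{eq:cohomology}
\begin{split}
H^\bullet(X)\;\simeq\;H'\;&\oplus\;(V_1\otimes\de v)\oplus(V_1\otimes\de\bar v)\;\oplus\;(V_2\otimes\de v\wedge\de\bar v)\\
&\oplus\;(V_1\otimes\de u\wedge\de v\wedge\de\bar v)\oplus(V_1\otimes\de\bar u\wedge\de v\wedge\de\bar v)\;,
\end{split}
\end{equation}
in which $H'$ has a Hodge decomposition in every degree.

\step{3}{Reading off the types.}
If $e$ has bidegree $(a,b)$, then the only classes of pure type in $V_m\otimes e$ are those of $F_m\otimes e$, of type $(a+1,b)$, and those of $\overline F_m\otimes e$, of type $(a,b+1)$. If $F_m$ is a non-real line, then $V_m=F_m\oplus\overline F_m$. As $V_2$ occurs only in degree $3$, this gives (a).

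If $F_1$ is a real line, then the classes of pure type span only a line in each summand $V_1\otimes e$. The line $F_1\otimes\de v$ has both types $(2,0)$ and $(1,1)$. The line $F_1\otimes\de u\wedge\de v\wedge\de\bar v$ has both types $(3,1)$ and $(2,2)$. This gives (b).
\end{proof}

We now look for curves at which $F_1$ jumps. Put $\ell=\log\lambda$, and let $\wp$ be the Weierstrass function of
$$E\;=\;\C/(\ell\Z+2\pi\im\Z)\;\simeq\;\C^*/\lambda^{\Z}\;.$$
For small $p\neq0$, let $C_p$ be the smooth compact curve defined by
\begin{equation}\label{eq:curve}
y^2\;=\;1-\frac{\wp(z)}{\wp(p)}\;,\qquad z\in E\;.
\end{equation}
It is a double covering of $E$ branched at $\pm p$, so it has genus two. Its holomorphic $1$-forms are spanned by $\de z$ and $\de z/y$. The map $(z,y)\mapsto(-z,y)$ acts on them by $-1$, hence it is the hyperelliptic involution. We mark $C_p$ by letting $\widehat C_p$ be the curve \eqref{eq:curve} with $z\in\C/2\pi\im\Z$, and by setting
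$$\tau(z,y)=(z+\ell,y)\;,\qquad\iota(z,y)=(-z,y)\;.$$

\begin{prop}\label{prop:curves}
\leavevmode
\begin{enumerate}
\item[(a)] There are $p_0$ and $p_1$ such that $F_1(C_{p_0})$ and $F_2(C_{p_0})$ are non-real lines, while $F_1(C_{p_1})$ is a real line.
\item[(b)] Let $p\in\{p_0,p_1\}$, and let $F$ be any line in $V_1(C_p)$. There is a holomorphic family of marked curves over a disc, with central fibre $C_p$, such that $F_1=F$ on every other fibre.
\end{enumerate}
\end{prop}

In (b), the spaces $V_1$ of the fibres are identified by a smooth trivialization of the family. This identification preserves the conjugation.

\begin{proof}
The first two steps prove (a), and the last two prove (b).

\step{1}{Two periods.}
Let $m\in\{1,2\}$. The function $\mathrm e^{mz}$ is a nowhere vanishing holomorphic section of $\mathcal L^m$ on $C_p$. So the holomorphic $1$-forms in $\mathcal A_m$ are spanned by $\mathrm e^{mz}\de z$, which is exact in $\mathcal A_m$, and by
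$$\eta_m\;=\;\mathrm e^{mz}\,\de z/y\;.$$
Thus $F_m=\C[\eta_m]$.

Fix a small $r>0$, and write $p=\varepsilon\mathrm e^{\im\theta}$ with $\theta\in[\pi/8,3\pi/8]$ and $\varepsilon\ll r$. Away from the lattice points there is a sheet on which $y$ is close to $1$. Let $c_1$ be the circle $|z|=r$ on this sheet. Next, consider the polygonal path with successive vertices
$$p\;,\qquad r\mathrm e^{\im\theta}\;,\qquad\ell+r\mathrm e^{\im\theta}\;,\qquad\ell+p\;.$$
It joins two branch points and meets no other one. Let $c_2$ run along it on the continuation of the chosen sheet and come back on the other sheet. Both $c_1$ and $c_2$ are closed loops in $\widehat C_p$, so integration over them defines real linear functionals on $V_m$.

On $c_1$ we have $1/y=1+\frac12p^2\wp(z)+O(\varepsilon^4)$. The residue of $\mathrm e^{mz}\wp(z)$ at $0$ is $m$, so
$$\int_{c_1}\eta_m\;=\;\pi\im m\,p^2+O(\varepsilon^4)\;.$$

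Near $0$ we can write $1/\wp(z)=h(z^2)$, with $h$ a local biholomorphism fixing $0$. Then $y^{-2}=h(z^2)/(h(z^2)-h(p^2))$. For $z=\rho\,\mathrm e^{\im\theta}$ with $\varepsilon<\rho\leq r$, this gives
$$|y|^{-1}\;\leq\;\mathrm{const}\cdot\rho\,(\rho^2-\varepsilon^2)^{-1/2}\;,$$
and the same bound holds on the last side of the path, by periodicity. So, for any $\delta\in(0,r)$, the parts of the path within distance $\delta$ of $0$ and $\ell$ contribute $O(\delta)$, uniformly in $p$. On the remaining part, $y\to1$ uniformly as $\varepsilon\to0$. It follows that, uniformly in $\theta$,
$$\int_{c_2}\eta_m\;=\;2\int_0^\ell\mathrm e^{mz}\,\de z+o(1)\;=\;\frac{2(\lambda^m-1)}{m}+o(1)\;.$$

\step{2}{The period ratio crosses the real axis.}
By Step 1,
$$\frac{\int_{c_1}\eta_m}{\int_{c_2}\eta_m}\;=\;\frac{\pi m^2\varepsilon^2}{2(\lambda^m-1)}\;\mathrm e^{\im(2\theta+\pi/2)}\,\bigl(1+o(1)\bigr)\;.$$
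Fix $\varepsilon$ small. The imaginary part of this ratio is positive at $\theta=\pi/8$ and negative at $\theta=3\pi/8$.

In particular, the two real functionals are linearly independent at $\theta=\pi/8$. The loops depend continuously on $\theta$, so they give real coordinates on $V_m$ along the whole arc. Hence $F_m$ is a line, and it is real exactly when the ratio is real. We take $p_0=\varepsilon\mathrm e^{\im\pi/8}$, and we take for $p_1$ a point of the arc where the ratio for $m=1$ is real.

\step{3}{The locus where $\mathcal L$ is holomorphically trivial has codimension at least two.}
View $C_p$ as a double covering of $\PP^1$, and move three of the six branch points. This gives a holomorphic family of marked curves $C(s)$ over a ball $S\subset\C^3$, with $C(0)=C_p$. The map from $S$ to the moduli space of curves has finite fibres. Let $S_0\subseteq S$ be the set where $\mathcal L$ is holomorphically trivial; it contains $0$.

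Let $K$ denote the canonical bundle of $C(s)$. By Grauert's direct image theorem, see \cite[Chapter III]{BS}, the cohomology of $K\otimes\mathcal L$ is computed near $0$ by a complex of free $\mathcal O_S$-modules, compatibly with base change. After splitting off trivial summands, the ranks of this complex are the dimensions of the cohomology groups at $s=0$, namely $2$ and $1$. Shrinking $S$, the complex is therefore
$$\mathcal O_S^2\xrightarrow{\;(a_1,\,a_2)\;}\mathcal O_S\;.$$
Since $\mathcal L$ has degree zero, Serre duality shows that $H^1(C(s),K\otimes\mathcal L)\neq0$ exactly for $s\in S_0$. So $S_0$ is the analytic set $\{a_1=a_2=0\}$.

For $s\in S_0$, a trivialization of $\mathcal L$ is a holomorphic map $f\colon\widehat C(s)\to\C^*$ with $\tau^*f=\lambda f$. It descends to a non-constant map $C(s)\to E$. By the Riemann--Hurwitz formula this map has at most two branch points, and a translation of $E$ moves one of them to the origin. By Riemann's existence theorem, such coverings form countably many families of dimension at most one. Hence $\dim S_0\leq1$, and we can choose a $2$-dimensional ball $S'\subset S$ through $0$ with $S'\cap S_0=\{0\}$.

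\step{4}{The period map is indeterminate at $0$.}
The section $(a_2,-a_1)$ of the kernel gives holomorphic $\mathcal L$-valued $1$-forms $\beta_s$ on $C(s)$, depending holomorphically on $s\in S'$. We have $\beta_0=0$, while $\beta_s$ spans $H^0(C(s),K\otimes\mathcal L)$ for $s\neq0$. The map
$$\Phi\colon S'\to V_1\;,\qquad\Phi(s)=[\beta_s]\;,$$
is holomorphic, because its coordinates are the periods over $c_1$ and $c_2$.

We claim that $\Phi(s)\neq0$ for $s\neq0$. Otherwise $\beta_s=\de f$ for a non-zero section $f$ of $\mathcal L$. This section would be holomorphic, since $\beta_s$ has type $(1,0)$, and so it would trivialize the degree zero bundle $\mathcal L$. Therefore
$$\Phi(0)=0\;,\qquad F_1(C(s))=\C\,\Phi(s)\neq0\quad\text{for }s\in S'\setminus\{0\}\;.$$

Let $\varphi$ be a linear form on $V_1$ with kernel $F$. The holomorphic function $\varphi\circ\Phi$ on the surface $S'$ vanishes at $0$, so it vanishes on a curve through $0$. Parametrize a branch of this curve by a holomorphic map $t\mapsto s(t)$ which vanishes only at $t=0$. Then $F_1(C(s(t)))=F$ for all $t\neq0$.
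\end{proof}

We can now prove our first main result.

\begin{thm}\label{thm:complex}
For every $n\geq3$ there are two holomorphic families $\{X_t\}$ and $\{X'_t\}$, over a disc, of simply connected compact complex $n$-folds, all diffeomorphic to each other, such that:
\begin{enumerate}
\item[(i)] $X_0$ has all the six properties, and even a Hodge decomposition in every degree, while $X_t$ has none of the six properties for $t\neq0$;
\item[(ii)] $X'_0$ has none of the six properties, while $X'_t$ has all of them for $t\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let first $n=3$. Apply Proposition \ref{prop:curves}(b) to $p_0$ with a real line $F$, and to $p_1$ with a non-real line $F$. By Proposition \ref{prop:threefold} and Lemma \ref{lem:six}, the associated families of threefolds satisfy (i) and (ii) respectively. The curves $C_{p_0}$ and $C_{p_1}$ are joined by an arc of marked curves, so all the fibres are diffeomorphic.

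For $n>3$, multiply by $\PP^{n-3}$. If $\mathfrak h$ is the hyperplane class, then the decomposition $H^\bullet(X\times\PP^{n-3})=\bigoplus_jH^\bullet(X)\,\mathfrak h^j$ respects types. Indeed, its projections are obtained by multiplying by powers of $\mathfrak h$ and integrating over $\PP^{n-3}$. In particular, the cohomology in degrees $2$ and $2n-2$ is
$$H^2(X)\oplus\C\,\mathfrak h\qquad\text{and}\qquad H^4(X)\,\mathfrak h^{n-3}\oplus H^6(X)\,\mathfrak h^{n-4}\;,$$
and Lemma \ref{lem:six} applies again.
\end{proof}

\begin{rem}
The dimensions of $H^\pm_J$ do not detect this instability. In degree $2$, the summand $H'$ of \eqref{eq:cohomology} is spanned by $H^2(C)$, by $\de u\wedge\de\bar v+\de v\wedge\de\bar u$ and by the exceptional classes, all of type $(1,1)$. Hence $\dim H^-_J=2$ and $\dim H^+_J=b_2-2$ on every fibre of both families. The two subspaces are complementary when $F_1$ is non-real, whereas $H^-_J\subset H^+_J$ when $F_1$ is real.
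\end{rem}

\section{Instability along curves of almost-complex structures}\label{sec:almost}

Let $\omega$ and $\mathcal J_\omega$ be as in the Introduction. In coordinates, which we take to be Darboux coordinates if $\omega\neq0$, an element of $\mathcal J_\omega$ is a map into a semialgebraic manifold $Q$. This is the manifold of all linear complex structures on $\R^{2n}$, respectively of the compatible ones. We write $\Lambda^k=\Lambda^k(\R^{2n})^*$.

The hypothesis $n\geq3$ enters through the following fact of linear algebra.

\begin{lem}\label{lem:linear}
Let $n\geq3$, let $J\in Q$, and let $\pi$ stand for $\pi^+$ or $\pi^-$. Let $\alpha\in\Lambda^2\setminus\R\omega$ satisfy $\pi_J\alpha=0$. Denote by $I$ the image of the differential at $J$ of the map $Q\ni J'\mapsto\pi_{J'}\alpha$. Then $I\subseteq\pi_J\Lambda^2$, and there is a non-zero $\xi\in\Lambda^1$ such that
$$\dim\bigl(I+\pi_J(\xi\wedge\Lambda^1)\bigr)\;\geq\;2n\;.$$
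\end{lem}

\begin{proof}
The tangent vectors to $Q$ at $J$ come from curves $J_t=\mathrm e^{tB}J\mathrm e^{-tB}$. We have $\pi_{J_t}\alpha=(\mathrm e^{-tB})^*\pi_J(\mathrm e^{tB})^*\alpha$. Since $\pi_J\alpha=0$, the derivative at $t=0$ is $\pi_J(B\cdot\alpha)$, where $B$ acts on forms as a derivation. This proves the first assertion.

Choose a Hermitian metric whose fundamental form is not proportional to $\alpha$; if $\omega\neq0$, take the one with fundamental form $\omega$. In unitary coordinates $z^a$, a complex symmetric matrix $(B_{ab})$ defines a real endomorphism $B$ by $B\cdot\de z^a=\sum_bB_{ab}\,\de\bar z^b$. It annihilates the fundamental form, so $J_t$ stays in $Q$. In both cases below we take $\xi=\mathrm{Re}\,\de z^3$.

Suppose that $\alpha$ is invariant, so that $\pi=\pi^-$. We can arrange that $\alpha=\im\sum_a\mu_a\,\de z^a\wedge\de\bar z^a$ with $\mu_1\neq\mu_2$. If the only non-zero entries of $B$ are $B_{12}=B_{21}=c$, then
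$$B\cdot\alpha\;=\;2\,\mathrm{Re}\bigl(\im c\,(\mu_2-\mu_1)\,\de\bar z^1\wedge\de\bar z^2\bigr)\;.$$
As $c$ ranges over $\C$, these forms fill a real plane in $I$. This plane meets $\pi_J(\xi\wedge\Lambda^1)=\mathrm{Re}(\de\bar z^3\wedge\Lambda^{0,1})$ trivially, and the latter space has dimension $2n-2$.

Suppose that $\alpha$ is anti-invariant, so that $\pi=\pi^+$. We can arrange that $\alpha=\mathrm{Re}\sum_{a<b}\alpha_{ab}\,\de z^a\wedge\de z^b$ with $\alpha_{12}\neq0$. If the only non-zero entry of $B$ is $B_{11}=1$, then
$$B\cdot\alpha\;=\;\mathrm{Re}\Bigl(\de\bar z^1\wedge\sum_{b>1}\alpha_{1b}\,\de z^b\Bigr)\;\in\;I$$
does not vanish on the hyperplane $z^3=0$. On the other hand, $\pi_J(\xi\wedge\Lambda^1)=\mathrm{Re}(\de z^3\wedge\Lambda^{0,1})$ has dimension $2n-1$, and its elements vanish on that hyperplane.
\end{proof}

\begin{thm}\label{thm:generic}
Let $n\geq3$. There is an open dense subset $\mathcal U\subseteq\mathcal J_\omega$ with the following properties.
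\begin{enumerate}
\item[(i)] For every $J\in\mathcal J_\omega$ there is an endomorphism $L$ of $TM$, anti-commuting with $J$, such that $(1-tL)J(1-tL)^{-1}\in\mathcal U$ for all small $t\neq0$.
\item[(ii)] For $J\in\mathcal U$, every closed form in $\Omega^+_J$ or in $\Omega^-_J$ is a constant multiple of $\omega$. Hence $H^+_J=\R[\omega]$ and $H^-_J=0$.
\item[(iii)] For $J$ in a dense subset of $\mathcal U$, one has $H_+^J=H_2(M;\R)$, and $H_-^J$ is the annihilator of $[\omega]$.
\end{enumerate}
\end{thm}

\begin{proof}
We first count jets, then define $\mathcal U$, and finally pass to currents.

\step{1}{Jets admitting a formal solution have large codimension.}
Let $\pi$ be one of $\pi^\pm$. Let $W_k$ be the set of pairs $(j^k_0J,\alpha)$, where $J$ is a germ of map $(\R^{2n},0)\to Q$ and $\alpha$ is a closed $2$-form with polynomial coefficients of degree at most $k$, such that
$$j^k_0(\pi_J\alpha)=0\;,\qquad\alpha(0)\notin\R\omega\;.$$
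This set is semialgebraic. Put $q=\dim Q$ and $b=\dim\Lambda^2$. Let $d_k$ and $d'_k$ be the dimensions of the spaces of homogeneous polynomials of degree $k$ in $2n$ and in $2n-1$ variables. We claim that, for $k\geq1$, the fibres of the truncation $W_k\to W_{k-1}$ have dimension at most
\begin{equation}\label{eq:fibre}
(q-1)\,d_k+b\,d'_k\;.
\end{equation}

Fix a point of $W_{k-1}$. Apply Lemma \ref{lem:linear} to $J(0)$ and $\alpha(0)$, and call $D\colon T_{J(0)}Q\to I$ the differential considered there. The equation of order $k$ is affine in the terms of order $k$. So the fibre is either empty or an affine space. Its direction consists of the pairs $(\dot J,\dot\alpha)$ of homogeneous polynomials of degree $k$, with values in $T_{J(0)}Q$ and $\Lambda^2$, such that
$$\de\dot\alpha=0\;,\qquad\pi_{J(0)}\dot\alpha+D\dot J=0\;.$$
With $c=\dim I$, its dimension is $(q-c)\,d_k+\dim N_k$. Here $N_k$ is the space of the closed forms, homogeneous of degree $k$, with values in $U=\pi_{J(0)}^{-1}(I)$.

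Let $U_\xi=U\cap(\xi\wedge\Lambda^1)$. This is the kernel of the map $\xi\wedge\Lambda^1\to\Lambda^2/I$ induced by $\pi_{J(0)}$. By Lemma \ref{lem:linear},
$$\dim U_\xi\;\leq\;(2n-1)-(2n-c)\;=\;c-1\;.$$
Choose linear coordinates with $\xi=\de x^1$, and a projection $\mathrm{pr}\colon U\to U_\xi$. An element $\dot\alpha\in N_k$ is determined by $\mathrm{pr}\,\dot\alpha$ and by the restriction of its coefficients to $x^1=0$. Indeed, suppose that both vanish and that $\dot\alpha\neq0$. Write
$$\dot\alpha=(x^1)^j\gamma+O\bigl((x^1)^{j+1}\bigr)\;,$$
with $j\geq1$ and with $\gamma\neq0$ independent of $x^1$. The lowest term of $\de\dot\alpha=0$ gives $\xi\wedge\gamma=0$. So $\gamma$ has values in $U_\xi$, and $\gamma=\mathrm{pr}\,\gamma=0$, a contradiction. Thus $\dim N_k\leq(c-1)\,d_k+b\,d'_k$, and \eqref{eq:fibre} follows.

We have $\dim W_0\leq q+b$, and the manifold of $k$-jets of $J$ has dimension $q(1+d_1+\dots+d_k)$. So the projection of $W_k$ to this manifold has codimension at least
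$$\sum_{j=1}^k(d_j-b\,d'_j)\;-\;b\;.$$
This tends to infinity with $k$, because $d_j/d'_j=(j+2n-1)/(2n-1)$.

\step{2}{Definition of $\mathcal U$, and proof of \textup{(i)} and \textup{(ii)}.}
Fix $k$ such that the above codimension is at least $2n+2$. Take the union of the projections of $W_k$ for the two choices of $\pi$, and then its closure. This is a semialgebraic set of codimension at least $2n+2$, invariant under the admissible changes of coordinates. So it defines a closed subset $\Sigma$ of the bundle of $k$-jets of elements of $\mathcal J_\omega$. Let $\mathcal U$ be the set of those $J$ whose $k$-jet avoids $\Sigma$ at every point. It is open, since $M$ is compact.

By construction, for $J\in\mathcal U$, $\alpha\in\Omega^\pm_J$ and $x\in M$,
\begin{equation}\label{eq:pointwise}
j^{k-1}_x(\de\alpha)=0\quad\Longrightarrow\quad\alpha(x)\in\R\,\omega(x)\;.
\end{equation}
Thus a closed $\alpha\in\Omega^\pm_J$ has the form $h\omega$. If $\omega\neq0$, then $\de h\wedge\omega=0$ forces $h$ to be constant. This proves (ii).

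Now fix any $J\in\mathcal J_\omega$. Let $\mathcal E$ be the bundle of the endomorphisms which anti-commute with $J$ and, if $\omega\neq0$, are symmetric for $\omega(\cdot,J\cdot)$. The map $L\mapsto J_L=(1-L)J(1-L)^{-1}$ is a fibrewise chart around $J$, see \cite{AL}. Choose a finite-dimensional space $P$ of sections of $\mathcal E$ whose $k$-jets span at every point. On a small ball $P_0\subset P$ centred at $0$, the map
$$P_0\times M\ni(L,x)\longmapsto j^k_xJ_L$$
is a submersion. So the preimage of $\Sigma$ is a countable union of submanifolds of dimension at most $\dim P-2$. The set of all vectors $sL$, with $s\in\R$ and $(L,x)$ in this preimage, therefore has measure zero in $P$. Any $L$ outside this set satisfies (i). In particular $\mathcal U$ is dense.

\step{3}{An estimate for real-analytic structures.}
Give $M$ a real-analytic structure in which $\omega$ is analytic; for $\omega\neq0$ this is possible by \cite{KL}. Analytic tensor fields are dense among the smooth ones, as a consequence of \cite{Gra}. If an analytic endomorphism $B$ is close to $J$, then $B(-B^2)^{-1/2}$ is an analytic almost-complex structure close to $J$. It is compatible with $\omega$ if $B$ is defined by $\omega=g(B\cdot,\cdot)$, for an analytic metric $g$ close to $\omega(\cdot,J\cdot)$. So the analytic elements of $\mathcal U$ are dense in $\mathcal U$.

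Let $J$ be one of them. We claim that there are constants $\kappa$ and $l$ such that
\begin{equation}\label{eq:estimate}
\inf_{c\in\R}\|\alpha-c\,\omega\|_{\mathcal C^0}\leq\kappa\,\|\de\alpha\|_{\mathcal C^l}\quad(\alpha\in\Omega^+_J)\;,\qquad
\|\alpha\|_{\mathcal C^0}\leq\kappa\,\|\de\alpha\|_{\mathcal C^l}\quad(\alpha\in\Omega^-_J)\;.
\end{equation}
Write $\alpha=\alpha_0+h\omega$, with $\alpha_0$ pointwise orthogonal to $\omega$ for an analytic Hermitian metric. Thus $\alpha_0=\alpha$ if $\omega=0$ or $\alpha\in\Omega^-_J$.

Work in a connected analytic chart $O$, with an analytic frame of the bundle of invariant, respectively anti-invariant, forms. There are analytic matrices $G(x)$ and $G_0(x)$ with
$$j^{k-1}_x(\de\alpha)=G(x)\,j^k_x\alpha\;,\qquad\alpha_0(x)=G_0(x)\,j^k_x\alpha\;.$$
By \eqref{eq:pointwise}, $\ker G(x)\subseteq\ker G_0(x)$ for all $x$. Let $f$ be a minor of $G$ of maximal size among those that are not identically zero. Where $f\neq0$, the rows of $G_0$ are combinations of the rows of $G$ occurring in this minor. By Cramer's rule, $fG_0=G_1G$ for an analytic matrix $G_1$, first where $f\neq0$ and then on all of $O$. Hence
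$$f\,\alpha_0\;=\;G_1\,j^{k-1}(\de\alpha)\;.$$

By \L ojasiewicz's division theorem, see \cite[Chapter VI]{Mal}, the ideal generated by an analytic function is closed in $\mathcal C^\infty(O)$. Multiplication by $f$ is injective, so by the open mapping theorem it has a continuous inverse on its image. Covering $M$ by compact subsets of finitely many charts, we get
$$\|\alpha_0\|_{\mathcal C^1}\;\leq\;\mathrm{const}\cdot\|\de\alpha\|_{\mathcal C^l}$$
for some $l$. This proves \eqref{eq:estimate} when $\alpha_0=\alpha$. In the remaining case, the identity $\de h\wedge\omega=\de\alpha-\de\alpha_0$ bounds $\de h$ in the same way. As $M$ is compact and connected, it also bounds the distance of $h$ from a constant.

\step{4}{Proof of \textup{(iii)}.}
Let $J$ be as in Step 3, and represent a class in $H_2(M;\R)$ by a smooth closed $(2n-2)$-form $\psi$. By \eqref{eq:estimate}, the functional
$$\de\alpha\longmapsto\int_M\psi\wedge\alpha$$
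is well defined on $\de\Omega^-_J$ and bounded for the $\mathcal C^l$-norm. By the Hahn--Banach theorem it extends to a current $\Theta$ of dimension $3$. The current $\alpha\mapsto\int_M\psi\wedge\alpha-\Theta(\de\alpha)$ is closed, is homologous to $\psi$, and vanishes on $\Omega^-_J$. So $H^J_+=H_2(M;\R)$.

If $\int_M\psi\wedge\omega=0$, the same argument works with $\Omega^+_J$, and shows that the class belongs to $H^J_-$. Conversely, every class in $H^J_-$ annihilates $[\omega]$, since $\omega\in\Omega^+_J$.
\end{proof}

The classification is now a direct consequence.

\begin{thm}\label{thm:classification}
Let $J\in\mathcal J_\omega$, and fix one of the properties \Cpf, \Cf, pure-and-full, pure. It holds on a neighbourhood of $J$ in $\mathcal J_\omega$ if and only if $n\leq2$ or $H^2_{dR}(M;\R)=\R[\omega]$.
\end{thm}

\begin{proof}
Suppose that $n\geq3$ and $H^2_{dR}(M;\R)\neq\R[\omega]$. By Theorem \ref{thm:generic}(ii), no element of $\mathcal U$ is \Cf. By Theorem \ref{thm:generic}(iii), a dense set of elements of $\mathcal U$ are not pure, because the annihilator of $[\omega]$ is non-zero. As $\mathcal U$ is dense, none of the four properties holds on a neighbourhood of $J$.

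For the converse, the case $n\leq2$ is Theorem \ref{thm:dlz}, and the case $b_2=0$ is trivial. There remains the case where $\omega$ is symplectic and $b_2=1$. Let $J'\in\mathcal J_\omega$. Then $[\omega]$ spans $H^+_{J'}$ and $[\omega^{n-1}]$ spans $H_+^{J'}$. The classes in $H^-_{J'}$ pair to zero with $[\omega^{n-1}]$, and those in $H_-^{J'}$ pair to zero with $[\omega]$. So both these spaces vanish, and $J'$ has all the six properties.
\end{proof}

\begin{rem}
The statement does not extend to \Cp ness, which holds on the whole open set $\mathcal U$. We do not characterize the structures at which being \Cp, or being full, is stable.
\end{rem}

\begin{rem}
On the torus $\R^6/\Z^6$ the loss of fullness can be seen by hand, along a curve for which the question is left open in \cite[\S4]{AT}. The structures on that curve have $(1,0)$-forms
$$\de x^1+\im a\,\de x^4\;,\qquad\de x^2+\im\,\de x^5\;,\qquad\de x^3+\im\,\de x^6\;,$$
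where $a=a(x^3)$ is positive, and non-constant away from the flat structure. A form $\alpha\in\Omega^\pm_J$ satisfies $\alpha_{45}=\pm a\,\alpha_{12}$. If $\alpha$ is closed, we may average it over the five variables other than $x^3$ without changing its type or its class. Then $\de\alpha=0$ makes $\alpha_{12}$ and $\alpha_{45}$ constant, so both vanish. Hence $[\de x^1\wedge\de x^2]\notin H^+_J+H^-_J$, and these structures are not \Cf.
\end{rem}

\end{document}
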